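\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}

\title{Gaussian and stable limits for iterated Mandelbrot cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\moment}{\mathbf{m}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Lin}{\mathsf{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\alphabet}{\mathscr{A}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Was}{\mathcal{W}}
\DeclareMathOperator{\esp}{\mathbb{E}}
\DeclareMathOperator{\pr}{\mathbb{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
Sending the law of the weights of a Mandelbrot cascade to the law of its total mass defines a dynamical system. Barral, Peyri\`ere and Wen proved a central limit theorem for some of its orbits. We show that every infinite orbit converges to the Dirac mass at~$1$, and we find the fluctuations, in scalar and functional form, of every infinite orbit that starts from a law with finite variance.

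On the $b$-ary tree the fluctuations are Gaussian if and only if the initial second moment is at most $b-1$. Otherwise they are stable. Their index depends on the initial law and can be any number in $[1+\log_b2,2)$. At the smallest index the normalization is $(n^2\log 2b)^{-1/\alpha}$, whatever the initial law.
\end{abstract}

\maketitle

\section{The dynamical system and its infinite orbits}

Fix an integer $b\ge2$. Let $\alphabet=\{0,\dots,b-1\}$ and $\alphabet^+=\bigcup_{j\ge1}\alphabet^j$. A word $w$ has length $|w|$ and prefixes $w|_k$, and it codes a $b$-adic interval $I_w\subset[0,1]$ of length $b^{-|w|}$. Let $\mathcal P_1$ be the set of laws on $\mathbb R_+$ with mean~$1$, and put $\moment_p(\mu)=\int x^p\,\mu(\dif x)$.

Given $\mu\in\mathcal P_1$, take independent variables $(W(w))_{w\in\alphabet^+}$ of law $\mu$. Let $\phi_0=\Id$, and let $\phi_j$ be the continuous function which vanishes at $0$ and has slope $W(w|_1)\cdots W(w|_j)$ on $I_w$ for each $w\in\alphabet^j$. This is the cascade of Mandelbrot~\cite{M}. By Kahane and Peyri\`ere~\cite{KP}, the martingale $\phi_j(1)$ is uniformly integrable if and only if
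\begin{equation}\label{nondeg}
\int x\log x\,\mu(\dif x)<\log b .
\end{equation}
In that case $\phi_j$ almost surely converges uniformly to a function $\phi$. We write $F(\mu)$ for the law of $\phi$ in $C[0,1]$, and $\T\mu\in\mathcal P_1$ for the law of $Y=\phi(1)$. One has
\begin{equation}\label{eqfonc}
Y=b^{-1}\sum_{k\in\alphabet}W(k)Y(k),
\end{equation}
where the $Y(k)$ are copies of $Y$ and the $2b$ variables on the right are independent. It is also proved in \cite{KP} that, for $p>1$,
\begin{equation}\label{KP}
\moment_p(\T\mu)<\infty\iff\moment_p(\mu)<b^{p-1}.
\end{equation}
The inequality on the right implies \eqref{nondeg}.

Barral, Peyri\`ere and Wen~\cite{BPW} began the study of the iterates of $\T$. For $b\ge3$ and $1<\moment_2(\mu)<b-1$ they showed that the standard deviation $\sigma_n$ of a variable $W_n$ of law $\T^n\mu$ is equivalent to a positive multiple of $(b-1)^{-n/2}$. They obtained a central limit theorem and its functional version under the further hypothesis that $(W_n-1)/\sigma_n$ is bounded in $L^p$ for some $p>2$. They checked this hypothesis on a domain defined by inequalities on $\moment_2(\mu)$ and $\moment_3(\mu)$. Barral and Peyri\`ere~\cite{BP} extended these results to random weighted trees, again by means of moments of order larger than~$2$.

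We work on the largest possible domain,
$$
\K_b=\bigl\{\mu\in\mathcal P_1\setminus\{\delta_1\}\ :\ \T^n\mu\text{ is defined for all }n\bigr\}.
$$
For $\mu\in\K_b$ set
$$
\alpha=\alpha(\mu)=\sup\bigl\{p\in[1,2]:\moment_p(\T^n\mu)<\infty\text{ for all }n\ge0\bigr\},
\qquad \alpha_c=1+\frac{\log2}{\log b}.
$$
Let $\mathcal S_2=\mathcal N(0,1)$. For $1<\alpha<2$ let $\mathcal S_\alpha$ be the stable law with characteristic function $\e^{\Psi(t)}$, where
$$
\Psi(t)=\int_0^\infty(\e^{itx}-1-itx)\,\alpha x^{-\alpha-1}\,\dif x .
$$

\begin{theorem}[Convergence of all orbits]\label{th1}
The set $\K_2$ is empty. Suppose $b\ge3$.
\begin{enumerate}
\item If $\mu\in\K_b$, then $\alpha(\mu)\ge\alpha_c$ and $\moment_{\alpha_c}(\T^n\mu)=1+\mathrm O(1/n)$. In particular $\T^n\mu\to\delta_1$.
\item A law $\mu\in\mathcal P_1$ lies in $\K_b$ and has $\alpha(\mu)=2$ if and only if $1<\moment_2(\mu)\le b-1$.
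\item Every number in $[\alpha_c,2]$ is equal to $\alpha(\mu)$ for some $\mu\in\K_b$ carried by two points.
\end{enumerate}
\end{theorem}

\begin{theorem}[Limit theorem]\label{th2}
Let $\mu\in\K_b$ have finite variance, and let $W_n$ have law $\T^n\mu$. Then $(W_n-1)/a_n$ converges in distribution to $\mathcal S_\alpha$, where $a_n$ is as follows and $C(\mu)$ denotes a positive constant.
\begin{enumerate}
\item If $\moment_2(\mu)<b-1$, then $a_n=\sigma_n$.
\item If $\moment_2(\mu)=b-1$, then $a_n$ is a suitable sequence of the form $(b-1)^{-n/2+\mathrm o(n)}$. When $\int x^2\log x\,\mu(\dif x)<\infty$, one can take $a_n=C(\mu)\sqrt n\,(b-1)^{-n/2}$.
\item If $\alpha_c<\alpha<2$, then $a_n=C(\mu)\,(b^{\alpha-1}-1)^{-n/\alpha}$.
\item If $\alpha=\alpha_c$, then $a_n=\bigl(n^2\log(2b)\bigr)^{-1/\alpha}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Functional limit theorem]\label{th3}
Let $\mu$ and $a_n$ be as in Theorem~\ref{th2}, and let $h_n$ have law $F(\T^{n-1}\mu)$. Then $(h_n-\Id)/a_n$ converges in distribution in $C[0,1]$ to the additive cascade
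$$
t\longmapsto(b^{\alpha-1}-1)^{1/\alpha}\sum_{j\ge1}\sum_{w\in\alphabet^j}\xi(w)\,\bigl|I_w\cap[0,t]\bigr|,
$$
where the $\xi(w)$ are independent with law $\mathcal S_\alpha$.
\end{theorem}

For $\alpha=2$ the limit is the Gaussian process of \cite{BPW}. Case~(1) thus removes the extra hypothesis from both limit theorems of that paper, and the other cases lie outside its domain. In case~(2) the variance of $W_n$ is $b-2$ for every $n$, so it does not give the size of the fluctuations.

\begin{remark}
In cases (3) and (4) the proofs only use that $\moment_r(\mu)<\infty$ for some $r>\alpha$. The infinite orbits whose fluctuations we do not determine are therefore those for which $\alpha<2$ and $\mu$ itself has no moment of order larger than $\alpha$. Theorem~\ref{th1} does apply to them.
\end{remark}

\begin{remark}
Consider the equation in law $Y=b^{-1}\sum_kY(k)Y'(k)$, with $2b$ independent copies of $Y$ on the right. A solution in $\mathcal P_1$ is a fixed point of $\T$ (see \cite{KP,DL}), hence equals $\delta_1$ by Theorem~\ref{th1}. This is the renormalization equation of the directed polymer on a diamond lattice. So the critical fixed distribution proposed for that model in~\cite{MG} cannot have a finite mean.
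\end{remark}

The exponent $\alpha$ is analogous to the critical moment exponent of directed polymers on $\mathbb Z^d$. That exponent governs the order of the fluctuations beyond the $L^2$ phase~\cite{J}, and its critical value $1+2/d$ (see \cite{JL}) corresponds to $\alpha_c$. Our recursion \eqref{R} for moments resembles the recursion for generating functions in the Derrida--Retaux model \cite{CEGM,DR}, where products like the one in Proposition~\ref{stab} are a standard tool~\cite{CDDHLS}. In that model the critical survival probability was shown to be $n^{-2+\mathrm o(1)}$ in~\cite{CHS}, and exact asymptotics for a solvable version are given in~\cite{HMP}. None of these results is used below.

\section{Proof of Theorem~\ref{th1}}

The letters $c$ and $C$ denote positive constants which may change from line to line and do not depend on $n$. We write $\Was_q$ for the $L^q$ Wasserstein distance. Two classical results will be used repeatedly.

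\emph{The von Bahr--Esseen inequality} \cite{BE}: for independent centered variables and $1\le q\le2$, one has $\esp|\sum\xi_i|^q\le2\sum\esp|\xi_i|^q$. Apply it together with Doob's inequality, conditionally on the first $j-1$ generations of a cascade. For $1<q\le2$ this gives
\begin{equation}\label{inc}
\esp\|\phi_j-\phi_{j-1}\|_\infty^q\le C\bigl(b^{1-q}\esp W^q\bigr)^{j-1}\esp|W-1|^q .
\end{equation}

\emph{Landau's theorem} \cite[Chapter~II, \S5]{Wi}: let $\nu$ be a positive measure on $(0,\infty)$. If $\int x^p\,\nu(\dif x)$ converges on an interval $(p_0,p_1)$ and extends holomorphically to a neighborhood of $[p_1,p_2]$, then it converges on an open interval containing $[p_1,p_2]$ and equals the extension there.

\medskip
Let $\mu\in\K_b$, let $W_n$ have law $\T^n\mu$, and set $X_n=W_n-1$. For $\re p>0$ put
$$
\lambda(p)=b^{p-1}-1,\qquad f_n(p)=\esp W_n^p-1,\qquad\psi_n(p)=b^{1-p}\esp W_n^p ,
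$$
with $0^p=0$. On $[1,\infty)$ the function $f_n$ is convex and non-decreasing. By \eqref{KP}, for $1<p<\alpha$ we have $\psi_n(p)<1$, that is, $f_n(p)<\lambda(p)$. Letting $p\uparrow\alpha$ shows that all the moments of order $\alpha$ are finite, so these strict inequalities hold for $1<p\le\alpha$.

Let $\chi_q(x)=\min(x^2,|x|^q)$. For $1<q\le2$ and $x\ge-1$, the quantity $(1+x)^q-1-qx$ is comparable to $\chi_q(x)$. Also $|(1+x)^p-1-px|\le C\chi_q(x)$ if $p$ is bounded and $1\le\re p\le q$. Hence, for $1<q\le\alpha$ and such $p$,
\begin{equation}\label{comp}
\esp\chi_q(X_n)\le Cf_n(q),\qquad|f_n(p)|\le Cf_n(q),\qquad\|X_n\|_q^2\le Cf_n(q).
\end{equation}
The constants are uniform when $q$ stays away from $1$.

\begin{lemma}\label{support}
If $\mu\ne\delta_1$ satisfies \eqref{nondeg}, then the support of $\T\mu$ has an accumulation point in $(0,\infty)$.
\end{lemma}

\begin{proof}
The variable $Y$ is not constant, because its conditional expectation $\phi_1(1)$ is not. By \eqref{nondeg} the support of $\mu$ contains some $x\in(0,b)$. By \eqref{eqfonc} the support of $Y$ is stable under a contraction $y\mapsto xy/b+c$ with $c>0$. It therefore accumulates at the fixed point of this contraction.
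\end{proof}

Let $Z_k=W_n(k)W_{n+1}(k)/b$, $k\in\alphabet$, be the independent terms in \eqref{eqfonc} written for $W_{n+1}$. Set $\Phi_p(z)=(\sum z_k)^p-\sum z_k^p$ and
$$
\gamma_n(p)=b^{p-1}\bigl(\Phi_p(b^{-1},\dots,b^{-1})-\esp\Phi_p(Z)\bigr),\qquad c_n=\esp\chi_1(bZ_0-1)>0 .
$$
Whenever the moments of order $\re p$ of $W_n$ and $W_{n+1}$ are finite, \eqref{eqfonc} gives
\begin{equation}\label{R}
f_{n+1}\,(\lambda-f_n)=f_n-\gamma_n .
\end{equation}
With $\theta=b^{1-p}$, an equivalent form is
\begin{equation}\label{R'}
\psi_{n+1}(1-\psi_n)=H_n,\qquad\text{where }H_n=\theta(1-\theta)-\theta^2\gamma_n .
\end{equation}
The point is that $\gamma_n$ has a sign and is holomorphic on a wider strip than $f_n$.

\begin{lemma}\label{gamma}
\begin{enumerate}
\item If $q\ge1$ and $\sup_n\esp W_n^q<\infty$, then the $\gamma_n$ are holomorphic on $\{0<\re p<q+1\}$ and uniformly bounded on its compact subsets.
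\item On each compact subset of $\{1<\re p<2\}$ we have $|\gamma_n|\le Cc_n$. For each real $p\in(1,2)$ we have $\gamma_n(p)\ge c\,c_n$. These constants do not depend on $\mu$. Moreover $\gamma_n(2)=0$.
\item If $\alpha=2$, then $\gamma_n(2-s)\le Cs\bigl(f_n(3/2)+f_{n+1}(3/2)\bigr)$ for $0\le s\le1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\sigma=\re p$ and $0\le y\le x$, then
$$
|(x+y)^p-x^p-y^p|\le C(yx^{\sigma-1}+y^\sigma)\le C(1+x)^q(1+y)^q .
$$
Apply this to each $Z_k$ and the sum $Z_0+\dots+Z_{k-1}$, which is independent of it.

(2) and (3). Let $1\le q\le2$, let $p$ be bounded with $1<\re p\le q+1$, and put $g(z)=(z+R)^p-z^p$, where $R\ge0$. Then $|g'(z)|\le C(1+R)^q\max(1,z)^{q-1}$ for $z>0$, and $|g''|\le C(1+R)^q$ on $[1/(2b),2/b]$. Hence
$$
\bigl|g(z)-g(b^{-1})-g'(b^{-1})(z-b^{-1})\bigr|\le C(1+R)^q\chi_q(bz-1).
$$
Replace the $Z_k$ by their mean $b^{-1}$ one at a time, $R$ being the sum of the other arguments. If the moments of order $q$ are bounded, we get $|\gamma_n(p)|\le C\esp\chi_q(bZ_0-1)$. For $q=1$ this is the upper bound in (2). For $q=3/2$, use \eqref{comp} and
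$$
\chi_q(x+y+xy)\le C\bigl(\chi_q(x)+\chi_q(y)+\chi_q(x)\chi_q(y)\bigr)
$$
to get $|\gamma_n(p)|\le C(f_n(3/2)+f_{n+1}(3/2))$ for $|p-2|\le1/2$. As $\Phi_2$ is affine in each variable, $\gamma_n(2)=0$, and the Schwarz lemma gives (3).

For real $p\in(1,2)$ the function $\Phi_p$ is concave in each variable, so $\esp\Phi_p(Z)\le\esp\Phi_p(Z_0,b^{-1},\dots,b^{-1})$. For $R=1-b^{-1}$ we have $g''<0$, so $g(z)$ lies at least $c\chi_1(bz-1)$ below the tangent at $b^{-1}$. This gives the lower bound in (2).
\end{proof}

\begin{lemma}\label{homog}
Let $1<p\le2$. Suppose that $\T^m\mu$ is defined and that $f_m(p)<\lambda(p)-1$. Then the orbit is infinite, $\alpha\ge p$, and at the point $p$
$$
f_n\le\frac{(\lambda-1)f_m}{\lambda-1-f_m}\,\lambda^{m-n}\qquad(n\ge m).
$$
\end{lemma}

\begin{proof}
By \eqref{KP}, \eqref{R} and $\gamma_n(p)\ge0$, we have $f_{n+1}\le f_n/(\lambda-f_n)$ as long as $f_n<\lambda$. The map $x\mapsto x/(\lambda-x)$ preserves $[0,\lambda-1)$ and divides $x/(\lambda-1-x)$ by $\lambda$.
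\end{proof}

The next lemma uses \eqref{R'} backwards in time.

\begin{lemma}\label{cont}
Let $p_1\ge1$ and $\delta>0$. Suppose that $\frac12+\delta\le\psi_n(p)<\infty$ for all $n$ and all $p$ in some interval $(p_0,p_1)$. Then there is $p_2>p_1$ such that $\psi_n(p_2)<\infty$ for all $n$.
\end{lemma}

\begin{proof}
By \eqref{KP}, the numbers $z_n=\psi_n(p_1)$ lie in $[\frac12+\delta,1]$. By Lemma~\ref{gamma}(1), the map
$$
(p,\zeta)\longmapsto\bigl(1-H_n(p)/\zeta_{n+1}\bigr)_{n\ge0}
$$
is holomorphic from a neighborhood of $(p_1,z)$ in $\mathbb C\times\ell^\infty$ to $\ell^\infty$. It sends $(p_1,z)$ to $z$, and its derivative in $\zeta$ there has norm $\sup_n(1-z_n)/z_{n+1}<1$. By the implicit function theorem it has a fixed point $\zeta(p)$, holomorphic on a disc centered at $p_1$, with $|\zeta_n(p)|\ge(1+\delta)/2$.

For real $p<p_1$ close to $p_1$ we have $|1-\psi_n(p)|\le\frac12$ for all $n$. (If $p_1=1$, use $\psi_n(p)\le b^{1-p}$.) Moreover
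$$
\psi_n-\zeta_n=\frac{1-\psi_n}{\zeta_{n+1}}\,(\psi_{n+1}-\zeta_{n+1}).
$$
These differences are bounded in $n$, so they vanish. Thus all the $\psi_n$ extend to the same disc, and Landau's theorem concludes the proof.
\end{proof}

By \eqref{nondeg} and convexity, $\psi_n\ge1$ on $(0,1)$. So Lemma~\ref{cont} gives $\alpha>1$. If $\alpha<\alpha_c$, then $\psi_n\ge b^{1-\alpha}>\frac12$ on $(1,\alpha)$, and the lemma contradicts the definition of $\alpha$. Hence $\alpha\ge\alpha_c$.

At $p=2$, relation \eqref{R} reads $1/f_{n+1}=(b-1)/f_n-1$. This sequence stays positive if and only if $f_0(2)\le b-2$, which proves assertion~(2). Since $\alpha_c=2$ for $b=2$, it also shows that $\K_2$ is empty.

From now on $b\ge3$, so that $\alpha_c<2$. Put $u_n=f_n(\alpha_c)\in(0,1)$ and $g_n=\gamma_n(\alpha_c)$. As $\lambda(\alpha_c)=1$,
\begin{equation}\label{Rc}
g_n=u_n-u_{n+1}+u_nu_{n+1}\in(0,u_n).
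\end{equation}
By Lemma~\ref{gamma}(2) and Cauchy's inequality, for small complex $z$,
\begin{equation}\label{H}
4H_n(\alpha_c+z)=1-(1-b^{-z})^2-g_n+\mathrm O(|z|g_n),
\end{equation}
with a constant that depends only on $b$.

\begin{lemma}\label{deriv}
There is $C$, depending only on $b$, such that $\psi_n(\alpha_c)-\psi_n(\alpha_c-s)\le Csu_n$ for all small $s>0$ and all $n$. Consequently $\esp\bigl(W_n^{\alpha_c}\log(W_n/b)\bigr)\le2Cu_n$.
\end{lemma}

\begin{proof}
Let $v_n=2\psi_n(\alpha_c-s)\ge b^s$ and $\delta_n=1+u_n-v_n$. From \eqref{R'}, \eqref{H} and \eqref{Rc},
$$
\delta_n\le Csg_n+\frac{1-g_n}{1+u_{n+1}}\,\frac{\delta_{n+1}}{v_{n+1}},\qquad
u_n=g_n+\frac{1-g_n}{1+u_{n+1}}\,u_{n+1}.
$$
So $(\delta_n-Csu_n)_+\le b^{-s}(\delta_{n+1}-Csu_{n+1})_+$, and this bounded sequence must vanish. For the last assertion, divide by $s$ and let $s\downarrow0$.
\end{proof}

\begin{proposition}\label{inf}
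We have $\inf_nu_n=0$.
\end{proposition}

\begin{proof}
Suppose that $u_n\ge\varepsilon>0$ for all $n$. For $p\in[\alpha_c,\alpha]$ we then have $f_n(p)\ge\varepsilon$, and hence $f_n(p)\ge\lambda(p)-1$ by Lemma~\ref{homog}. Thus
$$
\psi_n(p)\ge\max\bigl(\theta(1+\varepsilon),1-\theta\bigr)\ge\frac{1+\varepsilon}{2+\varepsilon}.
$$
By Lemma~\ref{deriv}, $\psi_n\ge\frac12+\frac\varepsilon4$ on a fixed left neighborhood of $\alpha_c$. Lemma~\ref{cont} now forces $\alpha=2$, and then $\esp W_n^2=b-1$ for all $n$.

We claim that $\psi_n\ge14/27$ on $[2,3]$ for $n\ge1$. For $b\ge4$, Jensen's inequality gives $\psi_n(p)\ge(1-1/b)^{p-1}\ge9/16$. For $b=3$ we have $\esp Z_k=1/3$ and $\esp Z_k^2=4/9$. On $\mathbb R_+$, the function $z\mapsto(z+R)^p$ lies above the quadratic polynomial which agrees with it at $0$ and is tangent to it at $4/3$, because its third derivative is non-negative. So $\esp(\sum Z_k)^p$ does not increase if the law of each $Z_k$ is replaced by $\frac34\delta_0+\frac14\delta_{4/3}$. This gives
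$$
\psi_n(p)\ge\tfrac3{64}\bigl(27(4/9)^p+9(8/9)^p+(4/3)^p\bigr).
$$
The right side is convex, and at $p=3$ it has a negative derivative and the value $14/27$. The claim follows.

As $14/27>1/2$, Lemma~\ref{cont} applied to $\T\mu$ shows that all the third moments are finite. Then $\psi_n(3)<1$, and direct computation gives
$$
H_n(3)=b^{-4}(b-1)\bigl(3(b-1)^2+b-2\bigr).
$$
For $b=3$ this is $26/81$, while $\psi_n(1-\psi_n)\le1/4$. For $b\ge4$ it exceeds $3(b-1)^3b^{-4}$, while $\psi_n(3)\ge(1-1/b)^2$ gives $\psi_n(1-\psi_n)\le(b-1)^2(2b-1)b^{-4}$. In both cases \eqref{R'} shows that $\psi_{n+1}(3)/\psi_n(3)$ is bounded below by a constant larger than~$1$. This contradicts $\psi_n(3)<1$.
\end{proof}

We next show that an orbit which comes close to $\delta_1$ stays close to it.

\begin{proposition}\label{stab}
There is $C_0$, depending only on $b$, with the following property. For every $L\ge1$ there is $\varepsilon_L>0$ such that, if $u_m\le\varepsilon\le\varepsilon_L$ and $0\le N\le L/\varepsilon$, then
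$$
u_{m+N}\le C_0\varepsilon\qquad\text{and}\qquad\prod_{k=m}^{m+N-1}(1-u_k)^{-1}\le C_0(1+N\varepsilon).
$$
\end{proposition}

\begin{proof}
We may take $m=0$. Denote the product by $P_N$. By \eqref{Rc}, $1/u_{k+1}\ge1/u_k-1$. For $N\le1/(2\varepsilon)$ this gives $u_N\le2\varepsilon$ and $P_N\le2$. For all $N$ it gives $1/u_k\le1/u_N+N-k$, whence $P_N\ge1+Nu_N$. By induction it is therefore enough to prove that $P_N\le C_0N\varepsilon$ when $1/(2\varepsilon)<N\le L/\varepsilon$ and $u_k\le C_0\varepsilon$ for all $k<N$.

Below, constants depend only on $b$, and $\mathrm o(1)$ refers to $\varepsilon\to0$ with $L$ and $C_0$ fixed. We have $u_N\le2C_0\varepsilon$, so $\sum_{k<N}g_k=\mathrm o(1)$ by \eqref{Rc}. Put $t=1/N$, $\ell_k=\log(W_k/b)$, and
$$
v_k=2\psi_k(\alpha_c+it)-1=\esp\bigl(W_k^{\alpha_c}\e^{it\ell_k}\bigr)-1,\qquad y_k=-t^{-1}\im v_k .
$$
Lemma~\ref{deriv} gives $\esp(W_k^{\alpha_c}|\ell_k|)\le C$, so $|v_k-u_k|\le Ct$ and $|y_k|\le C$. Take imaginary parts in $1+v_{k+1}=4H_k(\alpha_c+it)/(1-v_k)$ and use \eqref{H}. For $k<N$ we get
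$$
y_{k+1}=r_ky_k+\mathrm O(t^2+g_k),\qquad r_k=(1-u_k)^{-2}\bigl(1+\mathrm O(t+g_k)\bigr).
$$
Thus $r_0\cdots r_{j-1}\ge cP_j^2\ge c$ for $j\le N$, and $y_N=r_0\cdots r_{N-1}\,(y_0+\mathrm o(1))$. It remains to show that
\begin{equation}\label{y0}
y_0\ge c\,(N\varepsilon)^{-2}-\mathrm o(1).
\end{equation}
Indeed, as $N\varepsilon\le L$ and $y_N\le C$, this gives $P_N^2\le C(N\varepsilon)^2$ for small $\varepsilon$, with $C$ independent of $L$ and $C_0$.

Write $\ell=\ell_0$ and $\esp^*(\cdot)=\esp(W_0^{\alpha_c}\,\cdot)$. The function $\omega(x)=1-x^{-1}\sin x$ is comparable to $\min(1,x^2)$, and $\esp^*\ell_-^3\le C$. So
$$
y_0=-\esp^*\ell+\esp^*\bigl(\ell\,\omega(t\ell)\bigr)\ge-\esp^*\ell+\esp^*\bigl(\ell_+\,\omega(t\ell)\bigr)-Ct^2 .
$$
If $-\esp^*\ell\ge\frac12\log b$, then \eqref{y0} follows. Otherwise $\esp^*\ell_+\ge\frac12\log b-\mathrm o(1)$, because $W_0$ is close to $1$ in probability and so $\esp^*\ell_-=\log b+\mathrm o(1)$. By \eqref{comp}, $\esp^*\mathbf 1_{\{\ell>0\}}\le C\varepsilon$. Hence $\esp^*(\ell\,\mathbf 1_{\{\ell>c/\varepsilon\}})\ge\frac14\log b$ for some $c>0$, and therefore $\esp^*(\ell_+\omega(t\ell))\ge c(N\varepsilon)^{-2}$. Since $\esp^*\ell\le C\varepsilon$ by Lemma~\ref{deriv}, we again obtain \eqref{y0}.
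\end{proof}

\begin{corollary}\label{rates}
We have $u_n=\mathrm O(1/n)$, $\sum_{k\ge n}c_k=\mathrm O(1/n)$, and $\prod_{k<n}(1-u_k)\ge n^{-1-\mathrm o(1)}$. Moreover $f_n(p)\to0$ for $1<p<\alpha$.
\end{corollary}

\begin{proof}
Fix $L$ with $\e^{L/4}>C_0(1+L)$. If $u_m\le\varepsilon$ and $\varepsilon$ is small, the bound on the product shows that $u_k\le\varepsilon/2$ for some $k\in[m,m+L/\varepsilon]$. Up to that time the sequence stays below $C_0\varepsilon$. Starting from Proposition~\ref{inf} and iterating, we get $u_n\le C/n$. The second estimate follows from \eqref{Rc} and Lemma~\ref{gamma}(2).

Now apply Proposition~\ref{stab} with $m=n$ and $\varepsilon=C/n$. For each integer $M\ge2$ and all large $n$, it gives $\prod_{n\le k<Mn}(1-u_k)^{-1}\le C_0(1+CM)$. As $M$ is arbitrary, the third estimate follows. Finally, $W_n$ tends to $1$ in probability and is bounded in $L^\alpha$, which gives the last assertion.
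\end{proof}

This proves assertion (1). For assertion (3), let $\mu_t=(1-t^{-1})\delta_0+t^{-1}\delta_t$ for $t\in[b-1,b)$. Then $\alpha(\mu_{b-1})=2$. For $p\in[\alpha_c,2]$, let $G_p$ be the set of $t$ such that $\mu_t\in\K_b$ and $\alpha(\mu_t)\ge p$. Let $O_p$ be the subset where $\alpha(\mu_t)>p$. By \eqref{inc}, $\T$ is $\Was_q$-continuous on $\{\moment_q<b^{q-1}\}$ for $1<q\le2$.

The set $O_p$ is open in $[b-1,b)$. Indeed, if $p<q<\alpha(\mu_t)$, then $f_n(q)<\lambda(q)-1$ for some $n$. This inequality persists near $t$, and Lemma~\ref{homog} applies.

The set $G_p$ is closed in $[b-1,b)$. Indeed, let $t_i\in G_p$ tend to $t<b$. Suppose that $\T^n\mu_t$ is defined and is the $\Was_q$-limit of $\T^n\mu_{t_i}$ for all $q<p$. By Fatou's lemma, $\psi_n(p)\le1$ for $\mu_t$. The law $\T^n\mu_t$ is not carried by $\{0,b\}$ (use Lemma~\ref{support} if $n\ge1$), so $\psi_n$ is strictly convex and $\psi_n<1$ on $(1,p)$. The induction hypothesis therefore passes to $n+1$, and $t\in G_p$.

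It follows that $t\mapsto\alpha(\mu_t)$ is continuous on $G_{\alpha_c}$. As $t\uparrow b$, the survival probability of the Galton--Watson process with binomial $(b,1/t)$ offspring tends to $0$. So does $\T\mu_t((0,\infty))$, and by Jensen's inequality $\T\mu_t$ then violates \eqref{nondeg}. Thus the component of $b-1$ in $G_{\alpha_c}$ is an interval $[b-1,t_c]$ with $t_c<b$. As $O_{\alpha_c}$ is open, $\alpha(\mu_{t_c})=\alpha_c$. The intermediate value theorem ends the proof of Theorem~\ref{th1}.

\section{Proof of Theorem~\ref{th2}: the Gaussian cases}

Put $\Lambda=\lambda(\alpha)\ge1$. In each of the four cases we shall also prove, for use in Section~\ref{functional}, that
\begin{equation}\label{Lq}
\|X_n\|_q=\mathrm O(a_n)\quad\text{for some }q\in(1,2].
\end{equation}
For this, recall that a bound $|1-\esp\e^{itZ}|\le C|t|^\beta$ on $[-1,1]$ yields a bound on $\|Z\|_q$ for each $q<\beta$.

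We start with two tools common to all cases. The first is the linearization of $\T$ at $\delta_1$, as in \cite{BPW}, here in Wasserstein distance (compare \cite{Cl}). For a centered $X\in L^q$, $1<q\le2$, let $\Lin X=\sum_{w\in\alphabet^+}b^{-|w|}X(w)$, where the $X(w)$ are independent copies of $X$. In law, $\Lin^NX=\sum_i\beta_iX(i)$, where for each $j\ge N$ the weight $b^{-j}$ occurs $\binom{j-1}{N-1}b^j$ times. In particular
$$
\max_i\beta_i=b^{-N},\qquad\sum_i\beta_i^p=\lambda(p)^{-N}\quad(p>1).
$$

\begin{lemma}\label{lin}
For $1<q\le\alpha$ and $m<n$,
$$
\Was_q(X_n,\Lin^{n-m}X_m)\le C\sum_{k=m}^n\lambda(q)^{-(n-k)/q}f_k(q),
$$
where $C$ is uniform when $q$ stays away from $1$.
\end{lemma}

\begin{proof}
In the cascade with weights of law $\T^k\mu$, let $Y(w)$ be the total mass of the cascade rooted at $w$. Iterating \eqref{eqfonc} gives
$$
Y-1=\sum_{1\le|w|\le j}b^{-|w|}(W(w)-1)Y(w)+b^{-j}\sum_{|w|=j}(Y(w)-1),
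$$
and the last term tends to $0$ in $L^q$. Within one generation, the variables $(W(w)-1)(Y(w)-1)$ are independent and centered. The von Bahr--Esseen inequality and \eqref{comp} therefore give
$$
\Was_q(X_{k+1},\Lin X_k)\le C\|X_k\|_q\|X_{k+1}\|_q\le C\bigl(f_k(q)+f_{k+1}(q)\bigr).
$$
The same inequality gives $\Was_q(\Lin^jX,\Lin^jX')\le2\lambda(q)^{-j/q}\Was_q(X,X')$. Now sum over $k$.
\end{proof}

The second tool is the classical substitution which makes a Riccati recursion linear. For $1<\re p\le\alpha$ set
\begin{equation}\label{UD}
U_n=\prod_{k<n}\Bigl(1-\frac{f_k}\lambda\Bigr)=\prod_{k<n}\frac{1-\psi_k}{1-\theta},\qquad D_n=U_nf_n .
\end{equation}
Then $U_0=1$, $D_0=f_0$, and by \eqref{R}
\begin{equation}\label{linrec}
U_{n+1}=U_n-D_n/\lambda,\qquad\lambda D_{n+1}=D_n-\gamma_nU_n .
\end{equation}
In particular
\begin{equation}\label{duhamel}
\lambda^nD_n=f_0-\sum_{j<n}\lambda^j\gamma_jU_j .
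\end{equation}

\begin{proof}[Proof of case (1)]
Here $\Lambda=b-1$, and \eqref{R} at $p=2$ shows that $\Lambda^n\sigma_n^2$ has a positive finite limit. Lemma~\ref{lin} gives $\Was_2(X_n,\Lin^{n-m}X_m)\le C\sigma_n\Lambda^{-m/2}$. For fixed $m$, the variable $\Lambda^{N/2}\Lin^NX_m/\sigma_m$ has variance $1$. It is a weighted sum of independent copies of $X_m/\sigma_m$ whose largest weight tends to $0$ as $N\to\infty$. By Lindeberg's theorem it converges to $\mathcal N(0,1)$. Let $n\to\infty$ and then $m\to\infty$. Property \eqref{Lq} holds with $q=2$.
\end{proof}

\begin{proof}[Proof of case (2)]
Now $\Lambda=b-1$ and $f_n(2)=\Lambda-1$ for all $n$.

\emph{Moments of order close to $2$.} Choose $s_0\in(0,1/2]$ with $(\Lambda-1)/(2s_0)\ge1+b\log b$, and then $n_0$ with $f_{n_0}(2-s_0)\le(\Lambda-1)/2$. By convexity of $f_{n_0}$ and $\lambda$,
\begin{equation}\label{gap}
\lambda(2-s)-1-f_{n_0}(2-s)\ge s\qquad(0<s\le s_0).
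\end{equation}
Lemma~\ref{homog} then gives
\begin{equation}\label{near2}
f_k(2-s)\le Cs^{-1}\lambda(2-s)^{-k}.
\end{equation}
For large $n$ and $k\le n$ we deduce $f_k(2-1/n)\le Cn\Lambda^{-k}$. In particular $f_k(3/2)\le C(k+1)\Lambda^{-k}$, and by Lemma~\ref{gamma}(3)
\begin{equation}\label{gamma2}
0\le\gamma_k(2-s)\le Cs(k+1)\Lambda^{-k}.
\end{equation}
Take $m=\lceil(\log n)^2\rceil$ and $N=n-m$. Lemma~\ref{lin} with $q=2-1/n$ gives
\begin{equation}\label{approx2}
\Was_{3/2}(X_n,\Lin^NX_m)\le Cn\Lambda^{-(n+m)/2}=\mathrm o(\Lambda^{-n/2}).
\end{equation}

Let $U(2-s)=\lim_kU_k(2-s)\in(0,1]$. The following relations hold uniformly for $n^{-2}\le s\le n^{-1/2}$. By \eqref{near2}, $U_m(2-s)\sim U(2-s)$. By \eqref{duhamel} and \eqref{gamma2}, $\Lambda^mD_m(2-s)\to\Lambda-1$. Also, uniformly in $x\ge-1$,
\begin{align*}
(1+x)^{2-s}-1-(2-s)x&=(2-s)(1-s)\,x^2\int_0^1(1-t)(1+tx)^{-s}\,\dif t\\
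&=\bigl(1+\mathrm O(s)\bigr)\,x^2(1+|x|)^{-s}.
\end{align*}
Therefore
\begin{equation}\label{laplace}
\esp\bigl(X_m^2(1+|X_m|)^{-s}\bigr)\sim\frac{(\Lambda-1)\Lambda^{-m}}{U(2-s)} .
\end{equation}

\emph{The Gaussian limit.} Let $Q(x)=\esp\min(X_m^2,x|X_m|)\le\Lambda-1$. Taking $s=n^{-1/2}$ in \eqref{laplace} shows that $Q(x)\ge c\Lambda^{-m}$ for $x\ge\exp(n^{2/3})$. Put
$$
\Theta_n(x)=\sum_i\beta_i^2\,Q(x/\beta_i)=\Lambda^{-N}\esp Q(xb^J),\qquad\pr(J=j)=\Lambda^N\binom{j-1}{N-1}b^{-j}.
$$
Here $J\ge N$ is a sum of $N$ independent geometric variables with mean $b/(b-1)$. For $x\ge\Lambda^{-2n/3}$ we have $c\Lambda^{-n}\le\Theta_n(x)\le C\Lambda^{m-n}$. So for large $n$ we can choose $a_n$ with
$$
\Theta_n(a_n)=a_n^2,\qquad c\Lambda^{-n}\le a_n^2\le C\Lambda^{m-n}.
$$
The ratio $\pr(J=j-1)/\pr(J=j)=b(j-N)/(j-1)$ tends to $1$ uniformly for $|j-\esp J|\le n^{3/4}$. The other values of $j$ carry probability $\mathrm O(\e^{-c\sqrt n})=\mathrm o(\Lambda^{-m})$. Hence $\Theta_n(bx)/\Theta_n(x)\to1$ uniformly for $x\ge\Lambda^{-2n/3}$. As $\Theta_n$ is non-decreasing, the variables $\xi_i=\beta_iX_m(i)/a_n$ satisfy
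$$
\sum_i\esp\min(\xi_i^2,y|\xi_i|)=\Theta_n(ya_n)/a_n^2\longrightarrow1\qquad\text{for every }y>0,
$$
and for large $n$ this sum is at most $Cy^{1/4}$ for all $y\ge1$.

Comparing the sums for $y$ and $y/2$, we get $\sum\esp(|\xi_i|;|\xi_i|>y)\to0$, and then $\sum\esp(\xi_i^2;|\xi_i|\le y)\to1$. It follows that $\sum(\esp\e^{it\xi_i}-1)\to-t^2/2$. The terms of this series tend to $0$ uniformly. The sum of their moduli is at most $Ct^2\Theta_n(a_n/|t|)/a_n^2$, which is bounded for each $t$ and is $\mathrm O(|t|^{7/4})$ on $[-1,1]$. So $\sum\xi_i$ converges to $\mathcal N(0,1)$ and is bounded in $L^{3/2}$. By \eqref{approx2}, the same holds for $X_n/a_n$.

\emph{The normalization.} Suppose that $\int x^2\log x\,\mu(\dif x)<\infty$, so that $f_0$ has a finite left derivative at $2$. Summing \eqref{linrec} gives, at $p=2-s$,
$$
(\lambda-1)U=\lambda-1-f_0+\lambda^{-1}\sum_{j\ge0}\gamma_jU_j .
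$$
By \eqref{gamma2} and dominated convergence, $U(2-s)/s$ has a finite limit as $s\downarrow0$. The same identity for the orbit of $\T^{n_0}\mu$, together with \eqref{gap}, gives $(\lambda-1)U\ge sU_{n_0}$. So the limit is positive.

Take $s=z/n$ in \eqref{laplace}, with $z>0$. By the continuity theorem for Laplace transforms \cite[XIII.1]{F}, there is $C_1>0$ such that
$$
\esp\bigl(X_m^2;\ \log(1+|X_m|)\le yn\bigr)\sim C_1yn\Lambda^{-m}\qquad(y>0).
$$
Since $\esp(X_m^2;|X_m|\le x)\le Q(x)\le\esp(X_m^2;|X_m|\le x\e^{\sqrt n})+\Lambda\e^{-\sqrt n}$, the quantity $Q(\e^{yn})$ has the same equivalent. On the event $|J-\esp J|\le n^{3/4}$ we have, uniformly,
$$
n^{-1}\log(a_nb^J)\longrightarrow y_*=\frac{b\log b}{b-1}-\frac12\log\Lambda>0 .
$$
Hence $a_n^2=\Theta_n(a_n)\sim C_1y_*\,n\Lambda^{-n}$.
\end{proof}

\section{Proof of Theorem~\ref{th2}: the stable cases}

In this section $\alpha<2$ and $\moment_r(\mu)<\infty$ for some $r\in(\alpha,2]$. The recursion \eqref{linrec} extends $U_n$ and $D_n$ holomorphically to the strip $\Sigma=\{1<\re p<r\}$. By \eqref{UD}, $U_n$ has no zero with $\re p\le\alpha$. If $U_0,\dots,U_n$ are positive at a real point $q\in\Sigma$, then induction with \eqref{KP} shows that $f_0(q),\dots,f_n(q)$ are finite and that \eqref{UD} holds at $q$ for $D_n$ and $U_{n+1}$.

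We shall show that $f_n=D_n/U_n$ has a simple pole just to the right of $\alpha$, and read the tail of $W_n$ from this pole. Put $e_n=\Lambda^nc_n$.

\begin{proposition}\label{jost}
For each compact set $K\subset\Sigma$ there are $C$ and $\rho<1$ such that
\begin{equation}\label{Dbound}
\Lambda^n|D_n|\le C\sum_{j\ge0}\rho^{|n-j|}e_j\qquad\text{on }K .
\end{equation}
Moreover $e_n\le\e^{\mathrm o(n)}$, and $U_n$ converges locally uniformly on $\Sigma$ to a holomorphic function $U$, which has no zero with $\re p<\alpha$.
\end{proposition}

\begin{proof}
Let $1<q<\alpha$. By \eqref{R},
\begin{equation}\label{back}
\gamma_n(q)\le f_n(q)\le\gamma_n(q)+\lambda(q)f_{n+1}(q).
\end{equation}
If $\alpha=\alpha_c$, then $\lambda(q)<1$. If $\alpha>\alpha_c$, Corollary~\ref{rates} and Lemma~\ref{homog} give $f_n(p)=\mathrm O(\lambda(p)^{-n})$ for all $p\in(\alpha_c,\alpha)$. In both cases $e_n\le\e^{\mathrm o(n)}$ and $\lambda(q)^nf_n(q)\to0$. Iterating \eqref{back}, we get
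$$
\Lambda^nf_n(q)\le C\sum_{j\ge n}\bigl(\lambda(q)/\Lambda\bigr)^{j-n}e_j .
$$
In particular $\sum f_n(q)<\infty$; when $\Lambda=1$ this uses $\sum c_n<\infty$. By \eqref{comp}, on compact subsets of $\Sigma_-=\{1<\re p<\alpha\}$ the product $U_n$ converges uniformly to a non-zero limit, and \eqref{Dbound} holds.

Next let $K$ be a compact subset of $\Sigma_+=\{p\in\Sigma:|\lambda(p)|>\Lambda\}$. By \eqref{linrec} and \eqref{duhamel}, $|U_n|\le C+C\sum_{j<n}c_j|U_j|$ on $K$. Gronwall's lemma shows that $U_n$ is bounded on $K$, and then \eqref{duhamel} gives \eqref{Dbound}.

The open sets $\Sigma_-$ and $\Sigma_+$ cover $\Sigma$ except for the isolated points $\alpha+2\pi ik/\log b$, $k\in\mathbb Z$. So \eqref{Dbound} holds on a small circle around each of these points, and by the maximum principle it holds inside the circle. Finally, \eqref{Dbound} shows that $\sum|D_n|$ converges locally uniformly.
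\end{proof}

The last part of the next proof uses positivity and Landau's theorem in the manner of the proofs that the Riemann zeta function has no zero of real part~$1$.

\begin{proposition}\label{zero}
The function $U$ has a simple zero at $\alpha$ and no other zero on the line $\re p=\alpha$. If $\alpha>\alpha_c$, then $\Lambda^nU_n(\alpha)$ and $\Lambda^nD_n(\alpha)$ have positive finite limits.
\end{proposition}

\begin{proof}
If $U(\alpha)>0$, then all the $U_n$ are positive on a common interval $[\alpha,\alpha+\eta]$. All the $f_n(\alpha+\eta)$ are then finite, contrary to the definition of $\alpha$. So $U(\alpha)=0$.

\emph{The zero is simple if $\alpha=\alpha_c$.} Let $p=\alpha_c-1/n$ with $n$ large. We have $f_k(p)\le u_k$, $\sup_ku_k<1$, and $c/n\le1-\lambda(p)\le C/n$. Hence $U_n(p)\ge c\prod_{k<n}(1-u_k)$. By \eqref{back} and Corollary~\ref{rates}, $\sum_{k\ge n}f_k(p)\le Cn\sum_{k\ge n}c_k\le C$. So $U(\alpha_c-1/n)\ge cU_n(p)\ge n^{-1-\mathrm o(1)}$, which excludes a multiple zero.

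\emph{The zero is simple if $\alpha>\alpha_c$.} As $U(\alpha)=0$, the series $\sum f_n(\alpha)$ diverges. By Lemma~\ref{homog}, $\eta_n=f_n(\alpha)-\Lambda+1$ therefore lies in $[0,1)$. Relation \eqref{R} becomes
$$
\eta_n=\frac{\gamma_n(\alpha)+\eta_{n+1}}{\Lambda+\eta_{n+1}}\le\frac{\gamma_n(\alpha)+\eta_{n+1}}{\Lambda},
$$
so $\sum\eta_n<\infty$. Thus $\Lambda^nU_n(\alpha)=\prod_{k<n}(1-\eta_k)$ and $\Lambda^nD_n(\alpha)$ have positive limits. Since $f_n(\alpha)\to\Lambda-1>0$ while $f_n\to0$ on $(1,\alpha)$, convexity gives $f_n'(\alpha)\to\infty$. Differentiating \eqref{R}, we then get $f_{n+1}'(\alpha)/f_n'(\alpha)\to\Lambda>1$. If $U'(\alpha)$ were zero, \eqref{Dbound} would give $|U_n'(\alpha)|+|D_n'(\alpha)|\le\Lambda^{-n+\mathrm o(n)}$. Then $f_n'(\alpha)=(D_n/U_n)'(\alpha)\le\e^{\mathrm o(n)}$, a contradiction.

\emph{Points $p=\alpha+it$ with $b^{it}\ne1$.} Here $|\lambda(p)|>\Lambda$. Splitting the expectation at $W_n=2$ gives $|f_n(p)|\le f_n(\alpha)+\mathrm o(1)=\Lambda-1+\mathrm o(1)$. By \eqref{R}, there is $\rho<1$ with $|f_{n+1}(p)|\le\rho(|f_n(p)|+Cc_n)$ for large $n$. So $\sum|f_n(p)|<\infty$ and $U(p)\ne0$.

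\emph{Points $\alpha+it$ with $b^{it}=1$ and $t\ne0$.} Let $\nu_k$ be $b$ times the law of $W_k/b$, restricted to $(0,\infty)$. Let $\Pi_k=\sum_{j\ge1}\nu_k^{*j}/j$, where $*$ is multiplicative convolution. For real $p$ with $\psi_k(p)<1$,
\begin{equation}\label{term}
\log\frac{|1-\psi_k(p+it)|}{1-\psi_k(p)}=\int x^p\bigl(1-\cos(t\log x)\bigr)\,\Pi_k(\dif x).
\end{equation}
Summing over $k$, we obtain for $1<p<\alpha$
$$
\frac12\log\frac{U(p+it)\,U(p-it)}{U(p)^2}=\int x^p\bigl(1-\cos(t\log x)\bigr)\sum_k\Pi_k(\dif x).
$$
Suppose that $U(\alpha+it)=0$. The quotient on the left is then holomorphic near $\alpha$. It is at least $1$ to the left of $\alpha$, so its logarithm is holomorphic near $\alpha$ too. By Landau's theorem, the integral is bounded on some interval $[\alpha,\alpha+\eta]$.

Decrease $\eta$ so that $U_1>0$ on this interval and $U(\alpha+\eta)<0$. There is then a least $k\ge1$ such that $U_{k+1}$ has a zero in the interval. If $q$ is the first such zero, then $\psi_k<1$ on $[\alpha,q)$ and $\psi_k(q)=1$. By Lemma~\ref{support}, $\psi_k(q+it)\ne1$. So \eqref{term} tends to infinity as $p\uparrow q$, a contradiction.
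\end{proof}

Set $B=-U'(\alpha)>0$ and $\tau_n=D_n(\alpha)/(\alpha B)$.

\begin{proposition}\label{normal}
The functions $D_n/\tau_n$ are locally uniformly bounded on $\Sigma$. In particular $f_n(q)=\mathrm O(\tau_n)$ for $1<q<\alpha$. If $\alpha>\alpha_c$, then $\Lambda^n\tau_n$ has a positive finite limit. If $\alpha=\alpha_c$, then $U_n(\alpha)=\mathrm O(1/n)$ and $\tau_n\sim1/(n^2\log(2b))$.
\end{proposition}

\begin{proof}
Let $d_n=\Lambda^nD_n(\alpha)>0$. By \eqref{linrec},
\begin{equation}\label{dn}
0\le d_n-d_{n+1}=\Lambda^n\gamma_n(\alpha)U_n(\alpha)=\mathrm o(e_n).
\end{equation}
We first check that $d_n\ge\e^{-\mathrm o(n)}$. For $\alpha>\alpha_c$ this is contained in Proposition~\ref{zero}. For $\alpha=\alpha_c$, \eqref{Dbound} and Corollary~\ref{rates} show that $U_n(\alpha)=\sum_{j\ge n}d_j$ lies between $n^{-1-\mathrm o(1)}$ and $C/n$. Hence $n^2d_n\ge U_n(\alpha)-U_{n^2}(\alpha)\ge n^{-1-\mathrm o(1)}$.

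Let $K\subset\Sigma$ be a closed disc centered at $\alpha$ which contains no other zero of $U$. Let $q>\alpha$ be a real interior point of $K$, so that $U(q)<0$. Let $E_n$ be the sum in \eqref{Dbound} for this disc, with $\rho\ge\Lambda/\lambda(q)$. We claim that for every $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{claim}
\Lambda^nD_n(q)\le\delta E_n+C_\delta d_n\qquad\text{for all }n.
\end{equation}
If not, a subsequence of $\Lambda^nD_n/E_n$ converges inside $K$ to a holomorphic function $D$ with $D(\alpha)=0$ and $D(q)>0$. By Taylor's formula,
\begin{equation}\label{mellin}
\frac{f_n(p)}{p(p-1)}=\int_0^\infty x^{p-2}V_n(x)\,\dif x,\qquad V_n(x)=\esp(W_n-x)_+-(1-x)_+\ge0 .
\end{equation}
So, on an open interval with right end $\alpha$, the function $D(p)/(p(p-1)U(p))$ is a finite limit of Mellin transforms of positive measures. Hence it is itself such a transform. Since $D(\alpha)=0$, it is holomorphic inside $K$. By Landau's theorem it is non-negative at $q$. This contradicts $D(q)>0>U(q)$ and proves \eqref{claim}.

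Since $U_j(q)\to U(q)<0$, formula \eqref{duhamel} gives $\Lambda^{n+1}D_{n+1}(q)\ge ce_n-C\rho^n$. Combine this with \eqref{claim}, $E_{n+1}\le E_n/\rho$ and $d_{n+1}\le d_n$. For every $\delta>0$ we get
$$
e_n\le\delta E_n+C_\delta(d_n+\rho^n).
$$
Fix any $\kappa\in(\rho,1)$, and write $\tilde x_n=\sum_{j\ge0}\kappa^{|n-j|}x_j$ for a sequence $x$. Then $\tilde e_n<\infty$ and $\tilde E_n\le C\tilde e_n$. A small $\delta$ therefore gives $\tilde e_n\le C(\tilde d_n+\kappa^n)$. By \eqref{dn}, for every $\delta'>0$,
$$
\tilde d_n\le Cd_n+C\sum_{j<n}\kappa^{n-j}(d_j-d_{j+1})\le Cd_n+\delta'\tilde e_n+C_{\delta'}\kappa^n .
$$
Hence $\tilde e_n\le C(d_n+\kappa^n)\le Cd_n$. As $\kappa$ can be arbitrarily close to $1$, \eqref{Dbound} shows that $D_n/\tau_n$ is bounded on every compact subset of $\Sigma$.

It remains to find $\tau_n$ when $\alpha=\alpha_c$. All functions are now evaluated at $\alpha_c$, where $\lambda=1$ and $\lambda'=2\log b$. We have just seen that $\gamma_n$, $\gamma_n'$ and $D_n'$ are $\mathrm O(d_n)$, so $d_{n+1}\sim d_n$ by \eqref{dn}. Differentiating the second relation in \eqref{linrec} gives
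$$
B\gamma_j=(2\log b+\mathrm o(1))\,d_j+D_{j+1}'-D_j' .
$$
Multiply by $U_j$ and sum over $j\ge n$. By \eqref{dn}, $\sum\gamma_jU_j=d_n$. As $d_j=U_j-U_{j+1}$ and $U_{j+1}\sim U_j$, we have $\sum d_jU_j\sim U_n^2/2$. Summation by parts gives
$$
\sum_{j\ge n}(D'_{j+1}-D'_j)U_j=-D_n'U_n+\sum_{j\ge n}D'_{j+1}d_j=\mathrm O(d_nU_n)=\mathrm o(d_n).
$$
Thus $Bd_n\sim U_n^2\log b$, that is, $1/U_{n+1}-1/U_n\to(\log b)/B$. So $U_n\sim B/(n\log b)$ and $d_n\sim B/(n^2\log b)$. Finally $\alpha_c\log b=\log(2b)$.
\end{proof}

By Hurwitz's theorem, for large $n$ the function $U_n$ has a single zero $\alpha+\varepsilon_n$ near $\alpha$. This zero is real and simple, and $\varepsilon_n\sim U_n(\alpha)/B$. The next proof is the Wiener--Ikehara argument (see \cite[Chapter~V]{Wi}), made uniform in $n$.

\begin{proposition}\label{tails}
For large $n$ and $|t|\le1$ we have $|\esp\e^{itX_n}-1|\le C\tau_n|t|^\alpha$. If $n\to\infty$, $t\to0$ and $\varepsilon_n\log|t|\to0$, then
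$$
\esp\e^{itX_n}-1=\tau_n\bigl(\Psi(t)+\mathrm o(|t|^\alpha)\bigr).
$$
\end{proposition}

\begin{proof}
Let $v_n(u)=(\alpha-1)\tau_n^{-1}\e^{(\alpha-1)u}V_n(\e^u)\ge0$, and fix $M>0$. By Propositions \ref{zero} and~\ref{normal}, for large $n$ the functions
$$
\Gamma_n(p)=\frac{(\alpha-1)(\alpha+\varepsilon_n-p)D_n(p)}{\tau_n\,p(p-1)U_n(p)}
$$
are holomorphic and uniformly bounded on a fixed neighborhood of $\alpha+i[-M,M]$, and $\Gamma_n(\alpha)\to1$. By \eqref{mellin}, for $|s|\le M$,
$$
\int_{\mathbb R}\e^{isu}v_n(u)\,\dif u=\frac{\Gamma_n(\alpha+is)}{\varepsilon_n-is}=\frac{\Gamma_n(\alpha+\varepsilon_n)}{\varepsilon_n-is}+R_n(s),
$$
where $R_n$ and $R_n'$ are uniformly bounded. Let $k_M$ be the Fej\'er kernel, the probability density with Fourier transform $(1-|s|/M)_+$. Fourier inversion and an integration by parts give
$$
v_n*k_M(u)=\Gamma_n(\alpha+\varepsilon_n)\int_0^\infty\e^{-\varepsilon_ny}k_M(u-y)\,\dif y+\mathrm O_M\Bigl(\frac1{1+|u|}\Bigr).
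$$
This is bounded, and it tends to $1$ when $n\to\infty$, $u\to\infty$ and $\varepsilon_nu\to0$.

The function $\e^{-u}v_n(u)$ is non-increasing on $\mathbb R_+$. So the bound for $M=1$ gives $v_n\le C$ on $[1,\infty)$. Also $\int_{-\infty}^1v_n\le Cf_n(q)/\tau_n\le C$, for any fixed $q\in(1,\alpha)$. In the limit just described, we therefore have for each $\delta>0$
\begin{gather*}
\e^{-2\delta}v_n(u)\int_{-\delta}^\delta k_M\le v_n*k_M(u-\delta),\\
v_n*k_M(u+\delta)\le\e^{2\delta}v_n(u)+C\int_{|y|>\delta}k_M+\mathrm o(1).
\end{gather*}
Letting $M\to\infty$ and then $\delta\to0$ shows that $v_n(u)\to1$.

On $[1,\infty)$ the function $V_n$ is convex, with right derivative $-\pr(W_n>x)$. Taking difference quotients, we get $\pr(X_n>x)\le C\tau_nx^{-\alpha}$ for $x\ge6$, and
$$
\pr(X_n>x)\sim\tau_nx^{-\alpha}\qquad\text{when }n\to\infty,\ x\to\infty,\ \varepsilon_n\log x\to0 .
$$
As $X_n$ is centered and $\esp\chi_q(X_n)=\mathrm O(\tau_n)$,
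$$
\esp\e^{itX_n}-1=it\int_6^\infty(\e^{itx}-1)\pr(X_n>x)\,\dif x+\mathrm O(\tau_nt^2).
$$
Both assertions follow from the substitution $x=y/|t|$ and dominated convergence.
\end{proof}

\begin{proof}[Proof of cases (3) and (4)]
By Proposition~\ref{normal}, we may take $a_n=\tau_n^{1/\alpha}$. Let $N=\lfloor\log_b(1/\tau_n)\rfloor$ and $m=n-N$. In case (3), $N\sim n\log_b\Lambda$ with $\log_b\Lambda<1$, and $\varepsilon_m=\mathrm O(\Lambda^{-m})$. In case (4), $N=\mathrm O(\log n)$ and $\varepsilon_m=\mathrm O(1/n)$. So in both cases $\varepsilon_mN\to0$, $\tau_m\le b^{-\delta N}$ for some $\delta>0$, and $\tau_k\sim\Lambda^{n-k}\tau_n$ uniformly for $m\le k\le n$. For $q<\alpha$, Lemma~\ref{lin} gives
$$
\frac{\Was_q(X_n,\Lin^NX_m)}{a_n}\le C\tau_m^{1-1/\alpha}\sum_{j=0}^N\Bigl(\frac{\Lambda^{1/\alpha}}{\lambda(q)^{1/q}}\Bigr)^j .
$$
We fix $q$ so close to $\alpha$ that the right side tends to $0$.

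The numbers $\Lambda^N\beta_j^\alpha$ form a probability on the indices $j$ of the weights of $\Lin^N$. Under it, $\log_b(1/\beta_j)$ is a sum of $N$ geometric variables, so its mean is $\mathrm O(N)$. Also $\max_j\beta_j/a_n\le b\tau_n^{1-1/\alpha}\to0$. Fix $t\ne0$. By Markov's inequality, the second assertion of Proposition~\ref{tails} applies to $X_m$ at the points $t\beta_j/a_n$, uniformly outside a set of indices of probability $\mathrm o(1)$. The first assertion applies to all indices. Therefore
$$
\sum_j\bigl(\esp\e^{it\beta_jX_m/a_n}-1\bigr)=\frac{\tau_m\Lambda^{-N}}{\tau_n}\bigl(\Psi(t)+\mathrm o(1)\bigr)\longrightarrow\Psi(t).
$$
The terms tend to $0$ uniformly, and the sum of their moduli is $\mathrm O(|t|^\alpha)$ for bounded $t$. So $\Lin^NX_m/a_n$ converges to $\mathcal S_\alpha$ and is bounded in $L^q$. The same then holds for $X_n/a_n$.
\end{proof}

\section{Proof of Theorem~\ref{th3}}\label{functional}

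Let $(\phi_{n,j})_{j\ge0}$ be the cascade with weights $W_n(w)=1+X_n(w)$ of law $\T^n\mu$. Its limit has the law of $h_{n+1}$, and
$$
\frac{\phi_{n,j}(t)-\phi_{n,j-1}(t)}{a_n}=\sum_{w\in\alphabet^j}\frac{X_n(w)}{a_n}\,\bigl|I_w\cap[0,t]\bigr|\prod_{1\le k<j}W_n(w|_k).
$$
By Theorems \ref{th1} and \ref{th2}, the products tend to $1$ in probability, and any finite number of the variables $X_n(w)/a_n$ converge jointly to the $\xi(w)$. So, for fixed $J$, the function $(\phi_{n,J}-\Id)/a_n$ converges in distribution in $C[0,1]$ to
$$
\mathcal X_J(t)=\sum_{1\le|w|\le J}\xi(w)\,\bigl|I_w\cap[0,t]\bigr| .
$$

Take $q\in(1,\alpha)$ for which \eqref{Lq} holds. Then $\psi_n(q)\to b^{1-q}<1$. By \eqref{inc}, there is $\rho<1$ such that, for all large $n$ and all $j$,
$$
a_n^{-q}\esp\|\phi_{n,j}-\phi_{n,j-1}\|_\infty^q\le C\rho^j .
$$
The argument which gave \eqref{inc} also gives $\esp\|\mathcal X_j-\mathcal X_{j-1}\|_\infty^q\le Cb^{(1-q)j}$. So $\mathcal X_J$ almost surely converges uniformly to a continuous function $\mathcal X$, and the errors made by stopping at generation $J$ tend to $0$ uniformly in large $n$. By \cite[Theorem~3.2]{Bil}, $(h_{n+1}-\Id)/a_n$ converges in distribution to $\mathcal X$.

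At $t=1$ this says that $X_{n+1}/a_n$ converges to $\mathcal X(1)$, which has the law of $\Lambda^{-1/\alpha}\xi(w)$. Since $X_{n+1}/a_{n+1}$ converges to $\mathcal S_\alpha$, we must have $a_n/a_{n+1}\to\Lambda^{1/\alpha}$. Hence $(h_n-\Id)/a_n$ converges in distribution to $\Lambda^{1/\alpha}\mathcal X$, which is the assertion of Theorem~\ref{th3}.

\begin{thebibliography}{99}

\bibitem{BE} B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$, \emph{Ann. Math. Statist.} 36 (1965), 299--303.

\bibitem{BP} J. Barral and J. Peyri\`ere, Mandelbrot cascades on random weighted trees and nonlinear smoothing transforms, arXiv:1407.6275.

\bibitem{BPW} J. Barral, J. Peyri\`ere and Z.-Y. Wen, Dynamics of Mandelbrot cascades, arXiv:0710.1985.

\bibitem{Bil} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

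\bibitem{CDDHLS} X. Chen, V. Dagard, B. Derrida, Y. Hu, M. Lifshits and Z. Shi, The Derrida--Retaux conjecture on recursive models, arXiv:1907.01601.

\bibitem{CHS} X. Chen, Y. Hu and Z. Shi, The sustainability probability for the critical Derrida--Retaux model, arXiv:2108.05610.

\bibitem{Cl} J. Clark, Weak-disorder limit at criticality for directed polymers on hierarchical graphs, arXiv:1908.06555.

\bibitem{CEGM} P. Collet, J.-P. Eckmann, V. Glaser and A. Martin, Study of the iterations of a mapping associated to a spin glass model, \emph{Comm. Math. Phys.} 94 (1984), 353--370.

\bibitem{DR} B. Derrida and M. Retaux, The depinning transition in presence of disorder: a toy model, \emph{J. Stat. Phys.} 156 (2014), 268--290.

\bibitem{DL} R. Durrett and T. M. Liggett, Fixed points of the smoothing transformation, \emph{Z. Wahrsch. Verw. Gebiete} 64 (1983), 275--301.

\bibitem{F} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

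\bibitem{HMP} Y. Hu, B. Mallein and M. Pain, An exactly solvable continuous-time Derrida--Retaux model, arXiv:1811.08749.

\bibitem{J} S. Junk, Fluctuations of partition functions of directed polymers in weak disorder beyond the $L^2$-phase, arXiv:2202.02907.

\bibitem{JL} S. Junk and H. Lacoin, Strong disorder and very strong disorder are equivalent for directed polymers, arXiv:2402.02562.

\bibitem{KP} J.-P. Kahane and J. Peyri\`ere, Sur certaines martingales de Benoit Mandelbrot, \emph{Adv. Math.} 22 (1976), 131--145.

\bibitem{M} B. Mandelbrot, Intermittent turbulence in self-similar cascades: divergence of high moments and dimension of the carrier, \emph{J. Fluid Mech.} 62 (1974), 331--358.

\bibitem{MG} C. Monthus and T. Garel, Critical points of quadratic renormalizations of random variables and phase transitions of disordered polymer models on diamond lattices, arXiv:0710.0735.

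\bibitem{Wi} D. V. Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.

\end{thebibliography}

\end{document}
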